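\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sUp}{{\uparrow^{\circ}}}
\newcommand{\sDn}{{\downarrow^{\circ}}}
\newcommand{\LT}{\Lambda^{\top}}

\title{On Ladders, Local Finiteness and the Finite Model Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the obstructions to local finiteness and to the finite model property for transitive frames.
We first show that a modal $K4$ algebra with no Rieger--Nishimura ladder and no irreflexive tower has the same universal theory as its finite subalgebras.
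We then determine the exact scope of Bull's theorem among subframe logics: all normal extensions of a subframe logic above $K4$ have the finite model property if and only if the logic is valid in none of five explicit frames.
Our main theorem says that an intermediate logic which is not locally tabular has continuum many extensions, unless it is valid in the Rieger--Nishimura ladder with a top added.
With this one exception, well-quasi-ordering of the finite frames therefore implies local finiteness.
We conclude that two generators suffice to test local finiteness of a variety of Heyting algebras with countably many subvarieties, and that exactly one pre-locally tabular intermediate logic has countably many extensions.
\end{abstract}

\section{Introduction}

A logic is locally tabular when its variety of algebras is locally finite. Much of the interest in this property comes from the fact that it gives the finite model property to a logic and to all of its extensions at once.
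Above $K4$ it is equivalent to finite height, by the theorem of Segerberg \cite{Seg71} and Maksimova \cite{Mak75}.
Agnew \cite{Agn26} recently proved a counterpart for individual algebras: a modal $K4$ algebra with no infinite descending $\Diamond$-tower is locally finite. He deduced that the logic of any class of well-quasi-orders has the finite model property.

Local finiteness does not explain all results of this kind. Bull \cite{Bull66} proved that every normal extension of $S4.3$ has the finite model property, although $S4.3$ has infinite height. Fine \cite{Fine71} used well-quasi-orders to show that these extensions are finitely axiomatizable, and hence countable in number. Both arguments rely on linearity. This raises two general questions. What prevents all extensions of a logic from having the finite model property? And does well-quasi-ordering of the finite frames of a logic force some form of local finiteness?

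The second question is sharpest for intermediate logics, where no analogue of the finite height criterion is available. Mardaev \cite{Mar84} found continuum many pre-locally tabular logics, that is, maximal logics which are not locally tabular. G.~Bezhanishvili and Grigolia \cite{BG05} asked whether a variety of Heyting algebras is locally finite as soon as its free algebra on two generators is finite. This holds for extensions of the Kuznetsov--Ger\v{c}iu logic $KG$ \cite{BBJ08}, and more generally in width $2$ \cite{Ben20}. In general no finite number of generators suffices, as Hyttinen and Quadrellaro showed \cite{HQ23}. See \cite{Alm26} for recent work on a uniform version of local tabularity.

As for the number of extensions, Jankov \cite{Jan68} showed that intuitionistic logic has continuum many, and every logic has either countably many or continuum many \cite{ABT26}. For locally finite varieties, finite axiomatizability of all subvarieties is equivalent to a well-quasi-ordering condition; see Citkin \cite[Corollary 5.11]{Cit25}. There, local finiteness is a hypothesis.

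We show that it is a consequence, with a single exception. Let $\LT$ be the Rieger--Nishimura ladder with a top added. Our main result, Theorem \ref{thm:main}, extends Jankov's theorem to every intermediate logic which is neither locally tabular nor valid in $\LT$. No bound on width and no finite axiomatizability is assumed. The exception is genuine, since the logic of $\LT$ has only countably many extensions. In particular, the question of \cite{BG05} has a positive answer for every variety with countably many subvarieties.

We also answer the first question for the subframe logics of Fine \cite{Fine85}. Theorem \ref{thm:algebra} shows that only two kinds of $\Diamond$-tower can obstruct the finite model property. Theorem \ref{thm:bull} then gives a decidable necessary and sufficient condition for all extensions of a subframe logic to have this property. It contains Bull's theorem and the finite model property of logics of finite height as special cases.

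The modal arguments use Fine's maximal points \cite{Fine74,Fine85} and tuned partitions, which go back to Franz\'en's proof of Bull's theorem \cite{Seg73}. The extensions of $KG$ without the finite model property are taken from \cite{KG70,BBJ08}; see also Kracht \cite{Kra93}. Paths in incomparability graphs are a familiar tool in order theory \cite{PZ22}, and posets resembling our runs occur in the study of epimorphisms \cite{MW20}.

Section 2 fixes terminology and lists the known facts that we use. Section 3 proves the criterion for algebras, then the classification of subframe logics, and then the main theorem. It ends with consequences for intermediate logics and for extensions of $S4$.

\section{Preliminary Definitions}

All frames are transitive, and all modal logics are normal extensions of $K4$. For background, see \cite{CZ97}.

In a frame $(X,R)$ we say that $x$ \emph{sees} $y$ if $xRy$, and we write $x\le y$ if $xRy$ or $x=y$. Upsets, downsets, $\up x$ and $\dn x$ refer to $\le$. A point $y\in A$ is \emph{maximal} in $A$ if $y\le z\in A$ implies $z\le y$. We put $\boxdot A=A\cap\Box A$, and call an element $A$ of a modal algebra an \emph{upset} if $A\subseteq\Box A$. A partition is \emph{tuned} if any two points of one block see the same blocks.

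We identify a modal algebra $V$ with its descriptive frame $(X,R,V)$. Generated subframes given by a point or by an upset in $V$ are again descriptive. The following facts are standard; see \cite{Fine74} and \cite[Chapters 8 and 10]{CZ97}.
\begin{itemize}
\item[(D1)] Distinct points are separated by $V$. If $x$ does not see $y$, then some $A\in V$ satisfies $y\in A$ and $x\notin\Diamond A$.
\item[(D2)] For every $x\in A\in V$ there is a point $y\ge x$ which is maximal in $A$.
\item[(D3)] If $V$ is finitely generated, then there are finitely many points of each finite depth, and their singletons belong to $V$. If $V$ is also infinite, then every finite depth occurs.
\end{itemize}
A point is \emph{final} if it is maximal in some member of $V$.

The frame $F\oplus G$ consists of $F$ placed above $G$, so that each point of $G$ sees each point of $F$. Disjoint union is written $\sqcup$. The symbols $\bullet$ and $\circ$ denote an irreflexive and a reflexive point. Among posets, we write $\mathbf 1$ and $\mathbf 2$ for the antichains with one and two points. Let $\Omega=(\omega,>)$. The \emph{Rieger--Nishimura ladder} $\Lambda$ is the poset on $\{r_0,r_1,\dots\}$ in which
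\[
r_n<r_m\quad\text{iff}\quad n\ge m+2 .
\]
Let $\LT=\mathbf 1\oplus\Lambda$, with top $\top$. The upsets $\{\top\}$ and $\{\top,r_0\}$ generate an infinite Heyting algebra. So an intermediate logic valid in $\LT$ has infinitely many nonequivalent formulas in two variables.

\begin{definition}
Let $F=(W,S)$ be a Kripke frame. An \emph{$F$-pattern} in a modal algebra is a family $(T_u)_{u\in W}$ of nonempty, pairwise disjoint elements such that $T_u\subseteq\Diamond T_w$ if $uSw$, and $T_u\cap\Diamond T_w=\emptyset$ otherwise. A \emph{ladder} is a $\Lambda$-pattern, and an \emph{irreflexive tower} is an $\Omega$-pattern.
\end{definition}

In both cases, every second member of the family gives an infinite descending $\Diamond$-tower in the sense of \cite{Agn26}.

A modal logic $L$ is a \emph{subframe logic} if its algebras are closed under relativization to arbitrary elements \cite{Fine85}. Then subframes of Kripke frames for $L$ validate $L$. Moreover, a finite frame $F$ validates $L$ whenever some algebra for $L$ contains an $F$-pattern, because the pattern spans a subalgebra of the relativization to its union.

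In a poset, $\sUp x$ and $\sDn x$ denote the sets of points strictly above and strictly below $x$. A \emph{cover} of $x$ is a minimal point of $\sUp x$, and a \emph{lower cover} is a maximal point of $\sDn x$. A \emph{node} of a poset is a point comparable with all of its points. A poset is \emph{taut} if it has a top, and has no nodes except the top and, if there is one, the root.

A \emph{reduction} is a surjection $f$ with $f(\up x)=\up f(x)$ for all $x$, and its image is a \emph{reduct}. If every $\up x$ is finite, then each tuned partition defines a reduction onto the poset of its blocks. For finite rooted posets, write $F\preceq G$ if $F$ is a reduct of $\up y$ for some $y\in G$. This relation is well-founded. For each $F$ there is a \emph{Jankov formula}, in both the intuitionistic and the modal language, which is refuted in a finite rooted poset $G$ exactly when $F\preceq G$ \cite[Section 9.4]{CZ97}. Consequently, a logic whose frames include an infinite $\preceq$-antichain has continuum many extensions, since distinct subsets of the antichain have distinct logics.

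\begin{definition}
A \emph{cascade} is an infinite poset $U$ such that
\begin{itemize}
\item[(i)] $\dn u$ is cofinite for every $u\in U$;
\item[(ii)] there is a cofinite set of points, each with at least two covers, no two of which have the same strict upset.
\end{itemize}
\end{definition}

By (i), principal upsets and antichains of a cascade are finite, each point is incomparable with only finitely many points, and nonempty downsets are cofinite.

A nonempty downset $Z$ has only finitely many nodes. Indeed, all but finitely many of them lie below the whole of $U-Z$, and so are nodes of $U$; and a lower cover of a node of $U$ has only one cover.

Call a reduction \emph{small} if it identifies only finitely many points. A small reduction changes the covers of only finitely many points, so it takes a cascade to a cascade. In particular, every cascade has a taut cascade as a reduct: identify the maximal points, and then identify the lowest node with all points above it.

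\section{Theorems}

We begin by separating the role of clusters from the role of upsets. The first lemma shows that it is enough to control the subalgebras generated by upsets.

\begin{lemma}\label{lem:clusters}
Let $v$ be a valuation in a descriptive frame $(X,R,V)$, and let $\Sigma$ be a finite set of formulas closed under subformulas. Suppose that the upsets $v(\Box\psi)$ and $v(\boxdot\psi)$, for $\psi\in\Sigma$, generate a finite subalgebra. Then there is a valuation $v'$ in a finite subalgebra of $V$ such that, for all $\psi\in\Sigma$, we have $v'(\psi)=X$ iff $v(\psi)=X$.
\end{lemma}

\begin{proof}
The atoms of the given subalgebra form a finite tuned partition $P$. Since the generators are upsets, two atoms which see each other satisfy the same formulas in the generators, and so coincide. Thus $P$ is partially ordered, and each atom is a union of clusters.

Let $t(x)=\{\psi\in\Sigma\mid x\in v(\psi)\}$ be the \emph{type} of $x$, and fix a linear order on the types. For $x\in A\in P$, put $f(x)=\{t(y)\mid x\le y\in A\}$. Choose a maximal point $x_A$ of $A$ for which $k=|f(x_A)|$ is least, and write $f(x_A)=\{\tau_{A,1},\dots,\tau_{A,k}\}$.

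For $i<k$, let $A_i$ consist of those $x\in A$ for which $t(x)$ is the $i$th member of $f(x)$. Let $A_k$ be the rest of $A$. These sets belong to $V$. Each maximal cluster of $A$ realizes at least $k$ types, so it meets every $A_i$. Hence $\Diamond A_i=\Diamond A$ by (D2), and the sets $A_i$, for $A\in P$, form a finite tuned partition. Let $v'$ make a variable true on $A_i$ iff it belongs to $\tau_{A,i}$.

For $\psi\in\Sigma$, call an atom \emph{bad} if it is not contained in $v(\boxdot\psi)$. We claim that an upward closed set $Q$ of atoms contains a bad atom iff $\psi\notin\tau_{A,i}$ for some $A\in Q$ and some $i$. The direction from right to left is clear. Conversely, let $A$ be maximal among the bad atoms of $Q$. There is $z\ge x_A$ with $z\notin v(\psi)$. The atom of $z$ is bad, so it is $A$, and $t(z)\in f(x_A)$. This proves the claim.

It follows by induction that $\psi\in\Sigma$ holds on $A_i$ under $v'$ iff $\psi\in\tau_{A,i}$. For a formula $\Box\psi$, apply the claim to the set of atoms seen by $A$, noting that $A\subseteq v(\Box\psi)$ iff none of them is bad. Applying the claim to $Q=P$ now gives the lemma.
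\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $V$ be an infinite modal $K4$ algebra generated by finitely many upsets. Its descriptive frame has an infinite upset $U$, with $\up u$ finite and $\{u\}\in V$ for each $u\in U$, such that one of the following holds:
\begin{itemize}
\item[(i)] $\Omega$ is a subframe of $U$;
\item[(ii)] $(U,\le)$ is a cascade, and all but finitely many of its points are reflexive.
\end{itemize}
\end{lemma}

\begin{proof}
By (D1), points which are bisimilar with respect to the generators are equal. As the generators are upsets, there are no proper clusters.

An upset consisting of points of finite depth is infinite iff it contains a point of every finite depth. By (D3) there is such an upset, and the intersection of a chain of them is another. So there is a minimal one, $U$. Every proper upset of $U$ is finite. Hence $U-\dn u$ is finite for each $u\in U$, and all but finitely many points of $U$ agree on the generators.

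If $U$ has infinitely many irreflexive points, we can choose a descending sequence of them, which gives (i). Otherwise, outside a finite set, all points and their covers are reflexive and agree on the generators. Such a point with exactly one cover would be bisimilar to that cover. Two such points with the same strict upset would be bisimilar to each other. Thus (ii) holds.
\end{proof}

\begin{lemma}\label{lem:ladder}
Every cascade contains $\Lambda$ as a subposet.
\end{lemma}

\begin{proof}
Join two points when they are incomparable. This graph is locally finite, and the poset is the ordinal sum of its components.

Suppose that all components are finite. The maximal points of a component have the same strict upset. So each sufficiently low component has just one maximal point, and is therefore a singleton. But then all sufficiently low points have only one cover, a contradiction.

By K\"onig's lemma, an infinite component contains a geodesic ray $u_0,u_1,\dots$. Thus $u_i$ and $u_j$ are incomparable iff $|i-j|=1$. For $j\ge i+2$, the incomparable points $u_j$ and $u_{j+1}$ lie on the same side of $u_i$. Almost all of them lie below $u_i$, so all of them do.
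\end{proof}

These lemmas give our criterion for individual algebras.

\begin{theorem}\label{thm:algebra}
Let $V$ be a modal $K4$ algebra which contains no ladder and no irreflexive tower. Then any finitely many upsets of $V$ generate a finite subalgebra, and every universal sentence which fails in $V$ fails in a finite subalgebra of $V$. In particular, the logic of $V$ has the finite model property.
\end{theorem}

\begin{proof}
Suppose that finitely many upsets generate an infinite subalgebra, and apply Lemma \ref{lem:dichotomy} to it. In case (i), singletons form an irreflexive tower. In case (ii), Lemma \ref{lem:ladder} gives a copy of $\Lambda$. After finitely many initial points are dropped it is reflexive, and its singletons form a ladder. This proves the first assertion. The second follows from Lemma \ref{lem:clusters}, since every equation can be written as $\psi=1$.
\end{proof}

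The theorem applies, for instance, to every $S4.3$ algebra. This includes the complex algebra of $(\omega,\ge)$, which contains a $\Diamond$-tower and is not locally finite.

An irreflexive tower need not be harmful in itself: the logic of $\Omega$ is $GL.3$, all of whose extensions have the finite model property. To decide when it is harmful, we use the following form of Fine's selection of maximal points \cite{Fine85}.

\begin{lemma}\label{lem:final}
Let $S$ be a finite set of final points of a descriptive frame $(X,R,V)$, no two in the same cluster. Then $V$ contains an $(S,R{\restriction}S)$-pattern.
\end{lemma}

\begin{proof}
For $s\in S$, choose $N_s\in V$ in which $s$ is maximal. By (D1), we may shrink these sets so that they are disjoint and $N_s\cap\Diamond N_t=\emptyset$ whenever $s$ does not see $t$. Working downwards through $S$, put $D_s=\bigcap\{\Diamond T_t\mid t\in S,\ sRt,\ t\ne s\}$ and
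\[
T_s=\begin{cases}
N_s\cap D_s&\text{if $s$ is irreflexive,}\\
N_s\cap\boxdot\bigl((X-N_s)\cup(D_s\cap\Diamond N_s)\bigr)&\text{if $s$ is reflexive.}
\end{cases}
\]
Since $s$ is maximal in $N_s$, we have $s\in T_s\subseteq N_s\cap D_s$. If $s$ is reflexive, then each point of $T_s$ sees a point of $N_s$, and that point again lies in $T_s$.
\end{proof}

\begin{theorem}\label{thm:bull}
Let $L$ be a subframe logic above $K4$. Then all normal extensions of $L$ have the finite model property if and only if $L$ is valid in none of the frames
\[
\Lambda,\qquad \Omega\oplus\circ,\qquad \Omega\oplus(\bullet\sqcup\bullet)\oplus\bullet,\qquad(\Omega\sqcup\bullet)\oplus\bullet,\qquad(\Omega\sqcup\circ)\oplus\bullet .
\]
For finitely axiomatized subframe logics, this condition is decidable.
\end{theorem}

\begin{proof}
Call the last four frames $G_1,\dots,G_4$.

\textbf{Necessity.} The intermediate logic $KG$ is determined by the finite ordinal sums of finite upsets of $\Lambda$, and it has an extension $M$ without the finite model property \cite{KG70,BBJ08}. Each of these sums is a subframe of $\Lambda$. So if $\Lambda$ validates $L$, then $L$ is contained in their modal logic, which is the largest modal companion of $KG$. The largest modal companion of $M$ then extends $L$ and lacks the finite model property \cite[Section 9.6]{CZ97}.

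Next suppose that $G_i$ validates $L$. Let $\theta$ be $\Box(\Box p\to p)\wedge\neg\Box p$ if $i=1$, and $\neg(\Box(\boxdot p\to q)\vee\Box(\boxdot q\to p))$ otherwise. Then $\theta$ is satisfiable at the root of $G_i$, and nowhere else. Hence $G_i$ validates $\theta\to\Diamond(\Box^{n+1}\bot\wedge\Diamond^n\top)$ for all $n$. The formulas $\Box^{n+1}\bot\wedge\Diamond^n\top$ are pairwise incompatible, so $\theta$ is satisfiable in no finite frame for the logic of $G_i$.

\textbf{Sufficiency.} None of the five frames has an infinite strictly ascending chain. By selecting maximal points, a formula refuted in one of them is refuted in a finite subframe. So there is $N\ge1$ such that $L$ is valid in none of their \emph{truncations}, obtained by keeping only the first $N$ points of $\Lambda$ or $\Omega$. No algebra for $L$ contains a pattern for a truncation.

Let $L'\supseteq L$ and $\varphi\notin L'$, and let $\Sigma$ be the set of subformulas of $\varphi$. Take a valuation $v$ refuting $\varphi$ in a descriptive frame $(X,R,V)$ for $L'$. We may assume that $X=\up r$, where $r$ is maximal in $X-v(\varphi)$. Let $B$ be the subalgebra generated by the sets $v(\Box\psi)$ and $v(\boxdot\psi)$, for $\psi\in\Sigma$. If $B$ is finite, Lemma \ref{lem:clusters} finishes the proof.

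Otherwise, since there are no ladders, Lemmas \ref{lem:dichotomy} and \ref{lem:ladder} give an irreflexive tower $(T_i)_{i<\omega}$ in $B$. Each $T_i$ is contained in an upset $W_i\in B$ which is a finite union of atoms of $B$. All points of $T_i$ are irreflexive and final. Let $Z=\Diamond T_{2N}$. This is a downset, and it contains $r$.

\textbf{Claim.} Every final point $y\in Z$ is irreflexive and comparable with every final point.

Choose $y_i\in T_i$ with $y\,R\,y_{2N}\,R\cdots R\,y_0$. We apply Lemma \ref{lem:final} repeatedly. Every final point which sees $y_{N-1}$ is irreflexive, since otherwise it forms the truncation of $G_1$ together with $y_{N-1},\dots,y_0$. In particular, $y$ and $r$ are irreflexive. Now let $z$ be final and incomparable with $y$. If $z$ sees $y_{N-1}$, then $r,y,z,y_{N-1},\dots,y_0$ form the truncation of $G_2$. If not, then $z$ is incomparable with $y_{2N-1},\dots,y_N$, and these points together with $r$ and $z$ form the truncation of $G_3$ or $G_4$. This proves the claim.

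It follows that each final point of $Z$ sees each final point outside $Z$. The sets $\Diamond^nZ$ are nonempty and decreasing. By the claim, $\Diamond^nZ$ has a unique maximal point $e_n$, and $\Diamond^nZ-\Diamond^{n+1}Z=\{e_n\}$. Moreover, $e_n$ sees $e_m$ iff $n>m$.

Put $Y_n=X-\Diamond^nZ$, an upset in $B$. We have $Y_0\subseteq W_{2N+1}$. Otherwise a maximal point of $Y_0-W_{2N+1}$ would be seen by the points of $T_{2N+1}$, although $W_{2N+1}$ is an upset. So each $Y_n$ is a finite union of atoms of $B$.

By the claim, the points which are maximal in $Z-v(\psi)$ for some $\psi\in\Sigma$ form a finite irreflexive chain containing $r$. List them as $z_0,\dots,z_{m-1}$, so that $z_i$ sees $z_j$ iff $i>j$. Define a valuation $u$ on the generated subframe $Y_m$: it agrees with $v$ on $Y_0$, and gives $e_i$ the variables true at $z_i$.

By induction, $e_i$ satisfies $\psi\in\Sigma$ under $u$ iff $z_i$ satisfies it under $v$. Indeed, $z_i$ sees a point of $Z$ refuting $\psi$ iff some $z_j$ with $j<i$ refutes $\psi$. And each of $z_i$ and $e_i$ sees a point of $Y_0$ refuting $\psi$ iff $Y_0-v(\psi)\neq\emptyset$.

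Thus $u$ refutes $\varphi$. The sets $u(\Box\psi)$ and $u(\boxdot\psi)$ belong to the restriction of $B$ to $Y_m$, which is finite. Lemma \ref{lem:clusters} gives a finite algebra for $L'$ refuting $\varphi$.

\textbf{Decidability.} The five frames are interpretable in $(\omega,<)$, and validity of a modal formula is a monadic second-order condition. It is therefore decidable by B\"uchi's theorem.
\end{proof}

Above $S4$ only the first frame can occur. So if $L$ is the logic of the quasi-orders with no pattern for $\up r_n$, where $n$ is fixed, then all extensions of $L$ have the finite model property. For large $n$, the frames of this logic have unbounded height and unbounded width.

We now turn to the main theorem. Its combinatorial content is that every cascade either reduces onto $\LT$ or yields an infinite $\preceq$-antichain. Each member of the antichain will have three parts: a fixed head, a long thin middle part which cannot be shortened without creating a node, and a small irregular end. The next lemma provides the head.

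\begin{lemma}\label{lem:head}
Every taut cascade $U$ reduces onto $\LT$, or onto $\mathbf 1\oplus\up r_n$ for some $n\ge6$.
\end{lemma}

\begin{proof}
Fix a cofinite downset $D_0$ as in condition (ii) for cascades. Call two points of $D_0$ \emph{partners} if they are distinct covers of a common point.

\textbf{Claim.} There are partners $z,b$ with $\sDn b\not\subseteq\sDn z$ and $\sUp z\not\subseteq\sUp b$.

Suppose not. Partners have different strict upsets, so their strict downsets must be comparable under inclusion. Let $D_1$ be the cofinite set of points of $D_0$ all of whose covers lie in $D_0$. For $m\in D_1$, let $\pi(m)$ be a cover of $m$ with the smallest strict downset.

If $\sDn\pi(m)=\sDn\pi(m')$, then $m'$ lies strictly below every cover of $m$, and conversely. So $\sUp m=\sUp m'$, and $m=m'$. In particular, $\pi$ is injective. For each finite upset $A$, it maps $A\cap D_1$ into $A$, so at most $|U-D_1|$ points of $A$ lie outside its range. Hence the range of $\pi$ is cofinite.

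Let $I(z)$ be the finite set of points equal to or incomparable with $z$. Choose $z_0$ strictly below all points outside the range of $\pi$. Then choose $z$ with $I(z)\subseteq I(z_0)$ and $I(z)$ minimal. All points of $I(z)$ lie in the range of $\pi$. Write $z=\pi(m)$, and let $b$ be another cover of $m$. Then $b\in I(z)$, so $b=\pi(m')$ with $m'\ne m$. It follows that $\sDn z\subsetneq\sDn b$, and our supposition gives $\sUp z\subseteq\sUp b$. Thus $I(b)\subsetneq I(z)$, a contradiction. This proves the claim.

Let $z,b$ be as in the claim, both covering $m$. Choose $z^+\in\sUp z-\sUp b$, a lower cover $m'$ of $b$ which is not below $z$, and a cover $a\ne b$ of $m'$. Both $z^+$ and $a$ are incomparable with $b$. Put
\[
D=\dn z^+\cup\dn a\cup\dn b,\qquad p=D-(\dn b\cup\dn z).
\]
The set $p$ is an upset of $D$ which contains $z^+$ and $a$.

Define $g\colon U\to\LT$ from the top down. Send the nonempty upset $U-D$ to $\top$, and send $p$ to $r_0$. For $y\in D-p$, the set $g(D\cap\sUp y)$ is a finite upset of $\Lambda$. If it is $\up r_n$ with $n\geq 1$, put $g(y)=r_n$. Otherwise it is $\{r_0,\dots,r_k\}$ for some $k\ge-1$, and we put $g(y)=r_{k+2}$. Then $g(\up y)=\up g(y)$ for all $y$.

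We have $g(b)=r_1$, and $g$ sends all of $\dn z-\dn b$ to $r_2$. The only point of $\dn b$ strictly above $m$ or $m'$ is $b$. Therefore $g(m')=r_3$ and $g(m)=r_4$. The image of $g$ is thus an upset containing $r_3$ and $r_4$. If it is infinite, it is $\LT$. If it is finite, it has a root $r_n$, since $U$ is downward directed, and necessarily $n\ge6$.
\end{proof}

The middle part will have the following shape.

\begin{definition}
A \emph{run} in a poset $F$ is a nonempty sequence of pairs $(w_i,x_i)$ such that
\begin{itemize}
\item[(i)] $x_i$ is the one and only point of $F$ incomparable with $w_i$;
\item[(ii)] the sets $H_i=\up w_i\cup\{x_i\}$ are finite, and $H_{i+1}$ is the disjoint union of $H_i$ and $\{w_{i+1},x_{i+1}\}$.
\end{itemize}
The sets $H_i$ are the \emph{segments} of the run.
\end{definition}

The segment $H_i$ is the upset of all points not strictly below $w_i$, and its minimal points are $w_i$ and $x_i$. So each segment is obtained from the next by deleting the minimal points. Furthermore,
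\begin{equation}\label{eq:run}
\sUp w_{i+1}=H_i,\qquad \sUp x_{i+1}\in\{H_i,\ \up w_i\}.
\end{equation}
If $F$ is taut, then the top is the only node of $H_i$.

Runs can be \emph{spliced}. Suppose that $H$ is the first segment of a run in $F$, and also the last segment of a run in the poset $H$. Replacing the last pair of the second run by the whole of the first run gives a run in $F$. This is because every point outside $H$ lies below every nonminimal point of $H$.

\begin{lemma}\label{lem:step}
Let $Y$ be a taut cascade.
\begin{itemize}
\item[(i)] Suppose that $Y$ reduces onto a finite taut poset $H\oplus\mathbf 1$, with $H$ nonempty. Then $Y$ reduces onto a taut cascade $Y'$ which has $H$ as an upset and has a run $(w',x')$ of length one with $\sUp w'=H$.
\item[(ii)] If $H$ is the last segment of a finite run in $Y$, then $Y'$ can be chosen so that $(w',x')$ extends this run.
\end{itemize}
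\end{lemma}

\begin{proof}
(i) Let $g$ be the reduction, and let $Z$ be the preimage of the root. It is a cofinite downset. In each of two cases we describe a tuned partition which defines a small reduction.

\textbf{Case 1: $Z$ has no nodes.} The set $M$ of maximal points of $Z$ has at least two members. If $Z-M$ has nodes, then the lowest of them is incomparable with some $m\in M$. If it has none, choose any $m\in M$. In either case, no node of $Z-M$ lies below $m$. Put
\[
M_1=\{m\},\qquad M_2=M-\{m\},\qquad R_i=\dn M_i-M_i .
\]

Suppose that for both $i=1,2$ the set $R_i$ has a node $v_i\in R_1\cap R_2$. These two points are comparable; say $v_i\le v_{3-i}$. Each point of $R_{3-i}-R_i$ is comparable with $v_{3-i}$ and not below it, so it lies above $v_i$. Thus $v_i$ is a node of $R_1\cup R_2=Z-M$ below $m$, a contradiction.

Fix $i$ such that $R_i$ has no node in $R_1\cap R_2$. Take as blocks the fibers of $g$ over $H$, the set $w'=M_i$, the set $x'=Z-\dn M_i$, and the singletons of $R_i$. The sets $w'$ and $x'$ are upsets of $Z$, so the partition is tuned. In the quotient, $w'$ and $x'$ are incomparable and lie below all of $H$, and $R_i$ lies below $w'$. A point of $R_i$ lies below $x'$ iff it belongs to $R_{3-i}$. So no point of $R_i$ is a node of the quotient, which is therefore taut.

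\textbf{Case 2: $Z$ has a lowest node $u$.} Since $Y$ is taut, the set $I$ of points incomparable with $u$ is nonempty. It is disjoint from $Z$. Let $c$ be minimal in $g(I)$. The fiber $g^{-1}(c)$ is the disjoint union of the nonempty sets
\[
C=g^{-1}(c)\cap\up u,\qquad X_0=g^{-1}(c)\cap I .
\]
Let $X=X_0\cap\dn C$ if this set is nonempty, and $X=X_0$ otherwise.

A point outside $Z$ which lies below a point of $X$ belongs to $I$. By minimality of $c$ it belongs to $X_0$, and hence to $X$. So $X$ is seen only from $X$ and from $\sDn u$. Also, either all points of $X$ see $g^{-1}(c)-X$, or none do.

It follows that the following blocks form a tuned partition: the fibers of $g$ over $H$ with $X$ removed, the set $x'=X$, the set $w'=Z\cap\up u$, and the singletons of $\sDn u$. In the quotient, the order on $H$ is unchanged, $\sUp w'=H$, and $x'$ is the only point incomparable with $w'$. The top of $Y$ is not in $X$, so the top of $H$ is the top of the quotient. Finally, $\sDn u$ has no nodes, by the choice of $u$. So the quotient is taut.

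(ii) Let $(w,x)$ be the last pair of the run. All points outside $H$ lie below $w$. Define $g\colon Y\to H\oplus\mathbf 1$ by fixing $H$, sending the points strictly below $x$ to the root, and sending the remaining points to $w$. This is a reduction, and we apply the construction above to it.

It suffices to check that $x'<w$, for then all points of $Y'-H$ lie below $w$. In Case 1 this is clear. In Case 2, the point $u$ lies below all of $H$, so $I\subseteq g^{-1}(w)-\{w\}$. Then $c=w\in C$ and $X=I\subseteq\dn w$.
\end{proof}

\begin{lemma}\label{lem:middle}
Let $U$ be a cascade which does not reduce onto $\LT$. There are finite posets $H_1\subset H_2\subset\cdots$ and points $w_i,x_i\in H_i$ such that
\begin{itemize}
\item[(i)] for each $k$, the pairs $(w_i,x_i)_{i\le k}$ form a run with segments $H_1,\dots,H_k$ in some taut cascade which is a reduct of $U$;
\item[(ii)] no run of length two in the poset $H_1$ has last segment $H_1$;
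\item[(iii)] $|H_1|\ge5$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $U$ is taut. By Lemma \ref{lem:head}, it reduces onto the taut poset $H\oplus\mathbf 1$, where $H=\{\top,r_0,\dots,r_{n-2}\}$ and $n\ge6$. Apply Lemma \ref{lem:step}(i) once, and then Lemma \ref{lem:step}(ii) repeatedly. This gives runs of all finite lengths, each extending the previous one, with first segment $K=H\cup\{w',x'\}$.

Among the runs in $K$ with last segment $K$, take a longest one. Splice it onto the runs just constructed, and renumber. This gives (i). A run as in (ii) could be spliced on as well, so (ii) holds.

No run of length two in $H$ has last segment $H$. Its first pair would have to consist of $r_{n-4}$ and $r_{n-5}$, and each of these is incomparable with two points of $H$. Since $H$ is $K$ without its minimal points, $H_1$ is either $K$ or $H$. This gives (iii).
\end{proof}

In the next two lemmas, fix $U$ and the posets $H_i$ as in Lemma \ref{lem:middle}, and put $P_i=H_i\oplus\mathbf 1$. We first construct the irregular ends.

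\begin{lemma}\label{lem:end}
For every $k$ there are $j\ge k$ and a finite taut rooted poset $E$ such that
\begin{itemize}
\item[(i)] $E$ is a reduct of a principal upset of $U$;
\item[(ii)] $H_j$ is an upset of $E$, and $E-H_j$ has at most seven points, each below $w_j$ or $x_j$;
\item[(iii)] $E$ is not isomorphic to any $P_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be the taut cascade given by Lemma \ref{lem:middle}(i) for $k$. Consider a finite upset $H$ of $Y$ with exactly two minimal points $a,b$. The \emph{trace} of $y\in Y-H$ is $H\cap\up y$. Call $H$ \emph{tight} if every trace is $\up a$, $\up b$ or $H$. The upset $H_k$ is tight.

By \eqref{eq:run}, each $x_{i+1}$ has only one cover or has the same strict upset as $w_{i+1}$. Since $Y$ is a cascade, only finitely many $H_j$ are isomorphic to upsets of $Y$. Let $j\ge k$ be largest such that $H_j$ is isomorphic to a tight upset, and identify $H_j$ with that upset. Write $\{a,b\}=\{w_j,x_j\}$. Put $R=Y-H_j$, and let $Z$ be the nonempty downset of points with trace $H_j$.

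\textbf{Case 1: some maximal point $z$ of $Z$ is not maximal in $R$.} We may assume that $\up z$ contains a point of $R$ with trace $\up a$. In $\up z$, identify all such points with each other, and identify the points of $R$ with trace $\up b$ with $b$. The result is a reduct $E=H_j\cup\{y,z\}$ in which $y$ is incomparable with $b$. It is taut. Its size is $|H_j|+2$, whose parity differs from that of every $|P_i|$.

\textbf{Case 2: every maximal point of $Z$ is maximal in $R$.} Then the trace of any $y\in R$ is the union of the traces of the maximal points of $R$ above $y$. At least one maximal point of $R$ has trace $H_j$. It is not the only maximal point, since it would then be a node of $Y$.

Partition the maximal points of $R$ into $t$ nonempty blocks, with constant trace on each block. Here $t=2$ if there are just two maximal points, and $t=3$ otherwise. For $y\in R$, let $\beta(y)$ be the set of blocks which meet $\up y$. Let $z$ be maximal among the points with $|\beta(z)|=t$. In $\up z$, identify points of $R$ with the same value of $\beta$.

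This partition is tuned. Indeed, $z$ is alone in its class. Any other point $y\in R\cap\up z$ has $|\beta(y)|\le2$, so it sees exactly its trace and the classes given by the nonempty subsets of $\beta(y)$. The quotient $E$ satisfies (i) and (ii). It is taut, because the class given by a proper subset $\beta$ is incomparable with the class of any block outside $\beta$.

Suppose that $t=3$. By \eqref{eq:run}, the only points of $P_i$ which can be incomparable with $x_{s+1}$ are $x_s$, $w_{s+1}$ and $x_{s+2}$, and these form a chain. So all three-element antichains of $P_i$ lie in $H_1$. The poset $E$ has these antichains and at least one more, so (iii) holds.

Suppose that $t=2$, and let $p,q$ be the maximal points of $R$. Then $H'=H_j\cup\{p,q\}$ is a tight upset of $Y$, and $E\cong H'\oplus\mathbf 1$. If $E\cong P_i$, then $H'\cong H_{j+1}$, contrary to the choice of $j$.
\end{proof}

\begin{lemma}\label{lem:incomparable}
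Let $(j,E)$ and $(j',E')$ be as in Lemma \ref{lem:end}, with $j\ge7$ and $j'>|E|+1$. Then $E$ and $E'$ are $\preceq$-incomparable.
\end{lemma}

\begin{proof}
Since $|E'|>|E|$, we have $E'\not\preceq E$. Suppose that $f\colon\up y\to E$ is a reduction, where $y\in E'$. Replacing $y$ by a maximal preimage of the root, we may assume that no other point is sent to the root. By Lemma \ref{lem:end}(ii), the pairs $(w_i,x_i)$ form a run in $E$ for $i<j$, and a run in $E'$ for $i<j'$.

We have $|E|>|H_j|\ge|H_1|+12$, so $y\notin H_1$. Let $n<j'$ be largest with $y\notin H_n$. Then $y<w_n$. If $n<j'-1$, then $\up y-H_n=\{y\}$. In any case, $|\up y-H_n|\le9$.

Let $i\le n$. The point $f(w_i)$ is not the root, and it is comparable with every point of $E$ except possibly $f(x_i)$. As $E$ is taut, there are only two possibilities. Either $f(w_i)$ is the top, or $x_i\in\up y$ and $f(x_i)$ is the unique point incomparable with $f(w_i)$.

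If $f(w_n)$ were the top, then $E$ would have at most $11$ points. So there is a least $s\le n$ such that $f(w_s)$ is not the top, and the second possibility holds for $s\le i\le n$. For $s\le i<n$, the incomparable points $f(w_{i+1})$ and $f(x_{i+1})$ both lie below $f(w_i)$, and hence strictly below it. Therefore
\[
(f(w_i),f(x_i))_{s\le i\le n}\quad\text{is a run in $E$ with segments $f(H_i)$.}
\]
At most nine points of $E$ lie outside $f(H_n)$. If $s>1$, then $f(H_s)$ consists of at most the top, $f(x_{s-1})$, $f(w_s)$ and $f(x_s)$. By Lemma \ref{lem:middle}(iii), we obtain
\begin{equation}\label{eq:size}
|f(H_s)|\le|H_1|,\quad\text{with equality only if $s=1$ and $f$ is injective on $H_1$.}
\end{equation}

We now compare the two runs in $E$. Consider the point $w_2$ of $E$. Since $|\up w_2|=|H_1|+1$, it is not in the upset $f(H_s)$. Since $|\dn w_2|\ge2(j-2)+1>9$, it is in the upset $f(H_n)$. So $w_2\in\{f(w_i),f(x_i)\}$ for some $i$ with $s<i\le n$. The other member of this pair must be $x_2$, the only point incomparable with $w_2$.

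Hence $f(H_i)$ is the upset $H_2$ of $E$, and $f(H_{i-1})$ is its upset $H_1$. Lemma \ref{lem:middle}(ii) forces $i-1=s$. By \eqref{eq:size}, $s=1$ and $f$ is injective on $H_1$. Each later segment adds two points, so $f$ is injective on $H_n$.

It follows that $n\le|E|<j'-1$. Thus $\up y=H_n\cup\{y\}\cong P_n$, and $f$ is an isomorphism. This contradicts Lemma \ref{lem:end}(iii).
\end{proof}

Choosing a sufficiently fast growing sequence of values of $j$ gives the following.

\begin{prop}\label{prop:antichain}
If a cascade does not reduce onto $\LT$, then the reducts of its principal upsets include an infinite $\preceq$-antichain.
\end{prop}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $L$ be an intermediate logic which is not valid in $\LT$. If $L$ is not locally tabular, then its finite rooted frames include an infinite $\preceq$-antichain, and $L$ has continuum many extensions. Consequently, the following are equivalent, and each of them implies that $L$ is locally tabular:
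\begin{itemize}
\item[(a)] $L$ has fewer than continuum many extensions;
\item[(b)] $L$ has countably many extensions;
\item[(c)] every extension of $L$ is finitely axiomatizable over $L$;
\item[(d)] the finite rooted frames of $L$ are well-quasi-ordered by $\preceq$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $L$ has an infinite finitely generated Heyting algebra. The clopen subsets of its Esakia space form an infinite $S4$ algebra generated by finitely many upsets. By Lemma \ref{lem:dichotomy}, the space has an upset $U$ which is a cascade. The principal upsets of $U$ are finite frames for $L$, so $U$ and its reducts validate $L$. In particular, $U$ does not reduce onto $\LT$. Proposition \ref{prop:antichain} gives the antichain, and hence continuum many extensions.

The implications (c) $\Rightarrow$ (b) $\Rightarrow$ (a) are clear, and (a) $\Rightarrow$ (d) holds by Jankov formulas. Assume (d). By the first part, $L$ is locally tabular, so all of its extensions have the finite model property. Let $L'\supseteq L$. Up to isomorphism, only finitely many finite rooted frames of $L$ are $\preceq$-minimal among those refuting $L'$. Adding their Jankov formulas to $L$ gives a logic with the same finite frames as $L'$, which is therefore $L'$. So (c) holds.
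\end{proof}

\begin{remark}\label{rem:sharp}
The exception cannot be removed. The logic of $\LT$ is the logic $RN.KC$ of \cite{BBJ08}, where it is shown to be pre-locally tabular and all of its extensions are shown to have the finite model property. Its finite rooted frames are the reducts of principal upsets of $\LT$. Apart from $\mathbf 1$, they have the form
\[
B_{k_1}\oplus\dots\oplus B_{k_s}\oplus\up r_n,\qquad s\ge1,
\]
where $B_k$ is the sum of $\mathbf 1$ followed by $k\ge0$ copies of $\mathbf 2$. To see this, note that the form is preserved by identifying two points with the same strict upset, and by identifying a point with its only cover. Every reduction of finite posets is a composite of such steps.

Going down in the order $\preceq$, we can shorten any block $B_{k_i}$, delete any block but the last, and replace $n$ by any $m\le n-2$. By Higman's lemma, these frames are well-quasi-ordered. Hence $RN.KC$ has only countably many extensions.
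\end{remark}

Theorem \ref{thm:main} and the remark give the following answer to the question of Bezhanishvili and Grigolia, and identify a unique logic among the continuum many pre-locally tabular ones.

\begin{corollary}
Let $L$ be an intermediate logic with fewer than continuum many extensions. Then $L$ is locally tabular iff it is not valid in $\LT$, iff its free algebra on two generators is finite. Moreover, $RN.KC$ is the only pre-locally tabular intermediate logic with fewer than continuum many extensions.
\end{corollary}

\begin{proof}
A logic valid in $\LT$ has an infinite free algebra on two generators, so the equivalences follow from Theorem \ref{thm:main}. A pre-locally tabular logic with fewer than continuum many extensions is therefore contained in $RN.KC$, and equals it by maximality.
\end{proof}

The hypothesis holds, in particular, whenever all proper extensions of $L$ are finitely axiomatizable, and whenever all of them are decidable. The same frame also governs a second large class of logics.

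\begin{corollary}
An intermediate logic axiomatized by disjunction-free formulas is locally tabular if and only if it is not valid in $\LT$.
\end{corollary}

\begin{proof}
Suppose that the logic is not locally tabular. As in the proof of Theorem \ref{thm:main}, it is valid in a cascade, which we may take to have a top. By Lemma \ref{lem:ladder}, this cascade has $\LT$ as a subframe containing the top. Validity of disjunction-free formulas passes to cofinal subframes \cite{Zak96}, so $\LT$ validates the logic. The converse was noted in Section 2.
\end{proof}

Finally, we return to the theorems of Bull and Fine. Above $S4$, and outside the exceptional case, the conclusion of Fine's theorem always implies the conclusion of Bull's.

\begin{corollary}
Let $L$ be a normal extension of $S4$ which has fewer than continuum many normal extensions and is not valid in $\LT$. Then every normal extension of $L$ has the finite model property.
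\end{corollary}

\begin{proof}
Suppose that finitely many upsets of an algebra for $L$ generate an infinite subalgebra. Lemma \ref{lem:dichotomy} gives a cascade which validates $L$, and so does not reduce onto $\LT$. By Proposition \ref{prop:antichain}, $L$ has continuum many normal extensions, a contradiction. Thus Lemma \ref{lem:clusters} applies to every valuation in every algebra for $L$.
\end{proof}

We do not know whether conditions (a)--(d) of Theorem \ref{thm:main} remain equivalent for intermediate logics valid in $\LT$.

\end{document}
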